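# Sharp $R^2$-Based Sensitivity Bounds for Causal Decomposition Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract**

Causal decomposition analysis asks how much of a disparity between two groups would disappear if one group had the other's distribution of a mediator. An omitted mediator-outcome confounder biases the answer. Existing $R^2$-based sensitivity analyses either assume linear models or give a product bound that the observed distribution may rule out. We determine the exact range of the bias under two nonparametric $R^2$ restrictions, for any mediator and any outcome with finite variance. For a continuous mediator, the sharp bound has an explicit form. For a discrete mediator, the same expression remains valid and we bound its excess, but computing the sharp bound exactly is NP-hard. For continuous and binary mediators, we give necessary and sufficient conditions for the product bound to be sharp. The results cover binary outcomes and extend to average treatment effects.

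## 1. Introduction

A disparity between social groups can be split into the part that would be removed by equalizing a mediator and the part that would remain (Jackson & VanderWeele, 2018). These parts are called disparity reduction and disparity remaining. Both are identified only if all mediator-outcome confounders have been measured.

Park, Kang, Lee, and Ma (2022) expressed the bias from an omitted confounder through two partial $R^2$ values, building on Cinelli and Hazlett (2020). Their formula requires linear models, and they left discrete outcomes open. Chernozhukov, Cinelli, Newey, Sharma, and Syrgkanis (2026) obtained a nonparametric bound of the same product form, which also applies to disparity reduction. They report sharpness for partially linear models with homoskedastic Gaussian residuals, and they note that other observed distributions may allow a tighter bound. To our knowledge, the exact range of the bias in their nonparametric model has not been determined.

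This paper determines that range. After an example (Section 2) and a review (Section 3), we give an exact variational formula that holds for every mediator (Section 4). We then solve it for continuous mediators and show that a comparably simple solution for all discrete mediators would imply P = NP (Section 5). Section 6 identifies when the product bound is sharp and returns to the example. Section 7 discusses limitations, and the proofs are in the appendices.

## 2. Running Example

We use a hypothetical population in which every quantity can be computed by hand. The mediator $M$ is a continuous education score, and $Y$ indicates a cardiovascular event. In the comparison group, $M$ is uniform on $(0,1)$. The risk of an event is $0.5$ when $M<1/2$ and $0.02$ otherwise. In the reference group, 90% have $M>1/2$, and $M$ is uniform within each half.

Without confounding, equalizing education would lower the comparison group's risk from $0.26$ to $0.068$. The disparity reduction would be $0.192$. We ask how strong an omitted confounder must be to bring it to zero.

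## 3. Review of the Setting and Existing Sensitivity Analyses

### 3.1. Causal Decomposition Analysis

**Definitions.** All expectations refer to the comparison group. Let $W$ collect the observed baseline and intermediate confounders, and write $V=(W,M)$. One may fix the baseline covariates throughout, as Park et al. do, or average over them. All variables take values in standard Borel spaces.

Let $P_w$ be the distribution of $M$ given $W=w$. Let $G_w$ be the distribution from which the intervention draws the mediator, namely that of the reference group with the same baseline covariates. If $\psi$ is the mean outcome after the intervention, the disparity reduction is $\delta=E[Y]-\psi$. The disparity remaining $\zeta$ is $\psi$ minus the reference group's mean.

We assume that $G_w$ has a density $a(w,\cdot)$ with respect to $P_w$. Put
$$\varepsilon=Y-E[Y\mid V],\qquad \sigma^2=E[\varepsilon^2],\qquad \nu^2=E[a^2],$$
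and assume $E[Y^2]<\infty$, $\sigma^2>0$ and $\nu^2<\infty$. An analysis that ignores omitted confounding targets $\psi_{res}=E[aY]$, with corresponding values $\delta_{res}$ and $\zeta_{res}$.

**Omitted confounders.** Call a variable $U$, jointly distributed with the observed data, *admissible* if two conditions hold:

- Given $(W,U)$, the mediator has a positive density $f$ with respect to $P_W$.
- The weight $\omega=a/f$ has a finite second moment.

If consistency holds and $(W,U)$ removes all confounding, then $\psi=E[\omega Y]$. Every admissible $U$ arises from such a causal model, obtained by drawing $Y(m)$ from the distribution of $Y$ given $(W,M=m,U)$ with independent noise. The dimension and functional form of $U$ are unrestricted.

Let $Z=E[\varepsilon\mid V,U]$. Since $E[\omega\mid V]=a$, the bias is
$$b=\delta_{res}-\delta=\zeta-\zeta_{res}=E[(\omega-a)Z]. \tag{1}$$

### 3.2. Sensitivity Parameters

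We use the two parameters of Chernozhukov et al. (2026):
$$R_Y^2=\frac{E[Z^2]}{\sigma^2},\qquad R_M^2=1-\frac{E[a^2]}{E[\omega^2]}.$$
The first is the share of residual outcome variance that $U$ explains. The second is the share of the second moment of the correct weights that is lost by omitting $U$.

Fix $\eta_Y\in(0,1]$ and $\eta_M\in(0,1)$. The restrictions $R_Y^2\le\eta_Y$ and $R_M^2\le\eta_M$ are equivalent to
$$E[Z^2]\le A:=\eta_Y\sigma^2,\qquad E[(\omega-a)^2]\le B:=\nu^2\frac{\eta_M}{1-\eta_M}. \tag{2}$$

Let $b^+$ and $b^-$ be the supremum and infimum of $b$ over admissible $U$ satisfying (2). Choosing between two confounders by an independent coin, and recording the coin in $U$, averages their values of $b$, $E[Z^2]$ and $E[\omega^2]$. The identified set for $\delta$ is therefore an interval with endpoints $\delta_{res}-b^+$ and $\delta_{res}-b^-$. Replacing $Y$ by $-Y$ turns $b^+$ into $-b^-$, so we discuss only $b^+$.

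### 3.3. Existing Bounds

The Cauchy–Schwarz inequality applied to (1) gives the *product bound* of Chernozhukov et al.:
$$|b|\le\sqrt{AB}=\sigma\nu\sqrt{\frac{\eta_Y\eta_M}{1-\eta_M}}. \tag{3}$$
Wang, Sant'Anna, Chernozhukov, and Cinelli (2026) develop bounds of this form for difference-in-differences designs, and Huang and Pimentel (2025) give a related bound for weighting estimators.

Bound (3) ignores three facts. First, $Z$ is a conditional mean of the observed residual. Second, the weights have a floor. If $p=P_W(\{M\})$ is the probability of the observed mediator level, then $fp\le1$, so
$$\omega-a\ge-d,\qquad d:=a(1-p).$$
Third, the mediator probabilities must sum to one at every value of $U$. We call the mediator *continuous* if $p=0$ almost surely, in which case $d=a$.

Equation (14) of Park et al. has the form (3), with a regression-based scale factor. It measures the mediator side by the share of the variance of $M$ that $U$ explains. That parameter cannot be retained without assumptions on functional form.

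**Proposition 1.** *Let $M$ be real with finite variance. Suppose that, on a set of values of $V$ with positive probability, $d>0$ and $\varepsilon$ is conditionally unbounded above. For every $\eta>0$, the bias is unbounded above over admissible $U$ that explain at most a share $\eta$ of the residual variances of both $M$ and $Y$.*

Appendix C contains the proof. The proposition applies, in particular, when the observed data follow linear models with normal errors.

Sharp bounds are known for other sensitivity models. Dorn and Guo (2023) obtained them for the marginal sensitivity model, which Shen, Visoki, Barzilay, and Pimentel (2025) applied to causal decompositions. Zhang, Xu, and Tan (2025) added a worst-case restriction on the outcome side.

The closest sharp result is that of Zhang and Zhao (2022). They bound one potential-outcome mean under a second-moment restriction on the propensity ratio, using the floor above. They do not restrict the outcome side, and they do not establish joint attainability across treatment levels. Our problem involves both complications.

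## 4. General Sharp Bounds

Let $\Phi$ be the set of measurable functions $\varphi(v,z)$ that are convex in $z$ and satisfy $|\varphi(v,z)|\le C(1+z^2)$ for some constant $C$. For $\kappa,\lambda\ge0$ and $\varphi\in\Phi$, define
$$H(\kappa,\lambda,\varphi)=\sup_{f,z}E\Big[az-\frac{\lambda a^2}{f}-f\{\kappa z^2+\varphi(V,z)\}\Big].$$
The supremum is over functions $f(V)>0$ and $z(V)$ such that $E[f\mid W]=1$ and both $E[fz^2]$ and $E[a^2/f]$ are finite.

**Theorem 1.** *For every mediator and every observed distribution as in Section 3.1,*
$$b^+=\inf_{\kappa,\lambda\ge0,\ \varphi\in\Phi}\Big\{\kappa A+\lambda(\nu^2+B)+E[\varphi(V,\varepsilon)]+H(\kappa,\lambda,\varphi)\Big\}. \tag{4}$$

The proof is in Appendix A. The right side involves only observed variables, and every choice of $(\kappa,\lambda,\varphi)$ gives a valid bound. A pair $(f,z)$ describes the mediator distribution and the outcome regression at one value of the confounder.

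Formula (4) is a concavification duality of the kind used in Bayesian persuasion (Kamenica & Gentzkow, 2011), with a convex price function as in Dworczak and Martini (2019). The main work is to turn approximate solutions into confounders that reproduce the observed distribution exactly.

## 5. Explicit Bounds Using $R^2$ Values

### 5.1. The Formula

Write $x_+=\max(x,0)$, and define
$$T^+=\inf_{s,t,\rho}\left\{E[dt]+\sqrt{E[d^2]+B}\;\sqrt{E\big[\max\{(\varepsilon-t)_+^2,\ \rho^2(\varepsilon-s)^2\}\big]-\rho^2(\sigma^2-A)}\right\}. \tag{5}$$
Here $s$ and $t$ range over square-integrable functions of $V$, and $\rho\in[0,1]$. The second radicand is at least $\rho^2A$.

Taking $\rho=1$ and $s=t=-d\sqrt{A/B}$ gives the product bound. Taking $\rho=0$ discards the outcome restriction. The resulting expression is familiar from chi-square robust optimization (Duchi & Namkoong, 2021) and is analogous to the bound of Zhang and Zhao. The sharp bound generally uses an intermediate $\rho$.

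To measure how discrete the mediator is, put
$$\Delta=\operatorname{ess\,sup}\ \frac{\sum_{m\ne M}P_W(\{m\})^2}{(1-p)^2},$$
with $0/0=0$. Thus $\Delta=0$ for a continuous mediator, and $\Delta=1/(K-1)$ for $K$ equally likely levels.

**Theorem 2.**

*(a) For every mediator,*
$$\Big(1-\sqrt{\Delta/(2\eta_M)}\Big)T^+\le b^+\le T^+\le\sqrt{AB}.$$
*In particular, $b^+=T^+$ for every continuous mediator.*

*(b) If $\omega$ is replaced by $E[\omega\mid V,Z]$ in the definition of $R_M^2$, the supremum of the bias equals $T^+$ for every mediator.*

Appendices B and C contain the proof. The parameter in (b) counts only the variation in the weights that is associated with the outcome regression. For a discrete mediator, it amounts to computing the probability of each level $m$ given $W$ and $E[Y\mid W,M=m,U]$. Restricting this parameter is a weaker assumption than (2).

The extremal configuration behind (5) pools all residuals below a threshold and gives them the smallest possible weight. Above the threshold it reveals the residual and increases the weight linearly. Such rules are known in information design as censorship (Kolotilin, Mylovanov, & Zapechelnyuk, 2022).

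### 5.2. Binary Outcomes

For a binary outcome, the minimization in (5) can be carried out directly.

**Corollary 1.** *Let $Y\in\{0,1\}$ and $q=P(Y=1\mid V)$, with $0<q<1$ and $d>0$ almost surely. For constants $0<c_1<c_2$, put*
$$\alpha=(1-q)\min(q,d/c_1),\qquad \beta=(1-q)\min(d,c_2q).$$
*If $A=E[\alpha]$ and $B=E[\beta^2/\alpha]$, then $T^+=E[\beta]$.*

The calculation is in Appendix B.

### 5.3. When the Mediator Is Discrete

One might hope that $b^+=T^+$ always holds, or that some other simple formula covers all discrete mediators. The next result rules out the first possibility and, unless P = NP, the second.

**Theorem 3.** *Suppose there are no covariates, $Y$ is binary, $M$ has finitely many levels, and all inputs are rational. It is NP-hard to decide whether $b^+=\sqrt{AB}$, even among instances with $\eta_Y=1$ and $T^+=\sqrt{AB}$. Some of these instances have $b^+<T^+$.*

Appendix D gives the reduction. The obstacle is that the extremal probabilities for the separate levels must sum to one. This is a question of joint mixability (Wang & Wang, 2016), for which related hardness results are known (Haus, 2015).

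## 6. Implications for the Product Bound

### 6.1. When the Product Bound Is Sharp

Let $Q_v$ be the quantile function of $\varepsilon$ given $V=v$. Put $S_v(x)=\int_0^xQ_v$ and $c=\sqrt{B/A}$.

**Theorem 4.**

*(a) Let $\bar S_V(x)=\max\{S_V(x),-xd/c\}$. Then $T^+=\sqrt{AB}$ if and only if*
$$A\le E\int_0^1\bar S_V'(x)^2\,dx. \tag{6}$$
*For a continuous mediator, (6) is therefore necessary and sufficient for $b^+=\sqrt{AB}$.*

*(b) Let $M\in\{0,1\}$, with $d>0$ almost surely. For each $w$, write $p_m,d_m,S_m$ for the values at $(w,m)$. Let $\Lambda_w$ be the lower boundary of the convex set*
$$\mathcal K_w=\Big\{(x,y)\in[0,1]^2:\ y-x\ge\frac{cS_1(x)}{d_1},\quad y-x\ge\frac{cS_0(1-y)}{d_0}\Big\}.$$
*Then $b^+=\sqrt{AB}$ if and only if*
$$B\le E\Big[p_1d_1^2\Big(\int_0^1(\Lambda_W')^2-1\Big)+p_0d_0^2\Big(\int_0^1\frac1{\Lambda_W'}-1\Big)\Big]. \tag{7}$$

The proof is in Appendix E. Part (b) uses the representation of two-hypothesis experiments by convex curves (Blackwell, 1953).

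The right sides of (6) and (7) depend on $(A,B)$ only through $c$. Whenever the relevant right side is positive, the product bound is thus exact for sufficiently weak confounding along a given ray. It is strictly too wide beyond the stated threshold.

### 6.2. Robustness Values and Illustration

For $\delta_{res}>0$, define the *sharp robustness value* as the infimum of those $\eta$ for which $b^+\ge\delta_{res}$ when $\eta_Y=\eta_M=\eta$. Below this value, no admissible confounder can remove the disparity reduction.

In the running example, $a=d$ equals $0.2$ on the lower half and $1.8$ on the upper half. Hence $\sigma^2=0.1348$ and $\nu^2=1.64$. For $0.4<c_1<c_2<90$, Corollary 1 and Theorem 2 give
$$A=0.05/c_1+0.0098,\qquad B=0.05c_1+0.0098c_2^2,\qquad b^+=0.05+0.0098c_2.$$
These equations yield the last three sharp values in Table 1. In the first row, (6) holds. The column that restricts $R_M^2$ alone follows from Corollary 1 with $c_1=0.4$.

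*Table 1. Upper bounds on the bias when $\eta_Y=\eta_M=\eta$.*

| $\eta$ | Product bound | Restricting $R_M^2$ alone | Sharp bound |
|---|---|---|---|
| 0.1 | 0.050 | 0.090 | 0.050 |
| 0.2 | 0.105 | 0.112 | 0.101 |
| 0.3 | 0.169 | 0.132 | 0.128 |
| 0.5 | 0.332 | 0.176 | 0.175 |

The product bound gives a robustness value of $0.33$, while the sharp value is $0.56$. As $\eta\to1$, the product bound diverges, whereas $b^+\le E[d(1-q)]=0.932$. The ratio between the two is therefore unbounded.

## 7. Discussion

We have determined the identified set for disparity reduction and remaining under two $R^2$ restrictions, without models for the outcome, the mediator or the confounder. Theorems 1, 2 and 4 do not use the fact that $G_w$ has total mass one. They extend to signed weights on replacing $(a,Y)$ by $(|a|,\operatorname{sign}(a)Y)$, with $\operatorname{sign}(0)=1$. In particular, Theorem 1 gives the sharp bounds for the average treatment effect of a binary treatment in the model of Chernozhukov et al. Theorem 4(b) says exactly when their bound for that effect is sharp.

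Three limitations remain. First, our results concern population quantities, and we do not derive confidence intervals. Second, the endpoints of the identified set may be approached without being attained. Third, for a general discrete mediator, the exact bound is given only as the optimization problem (4). Theorem 3 uses a growing number of levels, so it does not exclude accurate approximation algorithms or further simplification for a fixed number of levels.

## Appendix A: General Sharp Bounds

We use three standard facts.

**Convex order.** For centered variables, write $Z\preceq\varepsilon$ if $E\varphi(Z)\le E\varphi(\varepsilon)$ for all convex $\varphi$. It suffices to check the functions $(z-t)_+$. Equivalently, the integrated quantile function of $Z$ lies above that of $\varepsilon$.

By Jensen's inequality, $E[\varepsilon\mid V,U]\preceq\varepsilon$ given $V$. Conversely, suppose that a function $Z$ of $(V,U)$ satisfies $Z\preceq\varepsilon$ given $V$. Then $\varepsilon$ can be generated, with its prescribed distribution given $V$, so that $E[\varepsilon\mid V,U]=Z$ (Strassen, 1965; Leskelä & Vihola, 2017).

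**Compactness.** Quantile functions with uniformly integrable squares form a relatively compact subset of $L^2(0,1)$, by Helly's theorem.

**Minimax (Fan, 1953).** Let $F(x,y)$ be continuous and affine in $x$ on a compact convex set. Suppose every convex combination of two functions $F(\cdot,y)$ is another such function. Then $\min_x\sup_yF=\sup_y\min_xF$.

**Proof of Theorem 1.** Let $\mathcal D$ be the right side of (4). Let $\mathbb E$ denote integration over $V$ and an independent uniform $u\in[0,1]$. A *trial* is a pair of functions $(f,z)$ of $(w,m,u)$ such that $f>0$, $\int f\,dP_w=1$, and both $\mathbb E[fz^2]$ and $\mathbb E[a^2/f]$ are finite. Trials can be mixed by dividing the range of $u$.

Any admissible $U$ can be represented as a function of $W$ and $u$. It gives a trial with
$$b=\mathbb E[az],\qquad E[Z^2]=\mathbb E[fz^2],\qquad E[\omega^2]=\mathbb E[a^2/f].$$
Conversely, a trial comes from an admissible confounder if, for almost every $v$, $f(v,\cdot)$ is a probability density under which $z(v,\cdot)\preceq\varepsilon$.

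For an admissible confounder, $\mathbb E[f\varphi(V,z)]\le E[\varphi(V,\varepsilon)]$. Together with (2), this gives
$$b\le\kappa A+\lambda(\nu^2+B)+E[\varphi(V,\varepsilon)]+\mathbb E\big[az-\lambda a^2/f-f\{\kappa z^2+\varphi(V,z)\}\big].$$
The last term is at most $H$, as one sees by fixing $u$. Hence $0\le b^+\le\mathcal D$. Taking $\kappa=\lambda=1$ and $\varphi=0$ shows that $\mathcal D<\infty$. We prove $b^+\ge\mathcal D$ in three steps.

*Step 1: approximate solutions.* Enumerate as $\varphi_1,\varphi_2,\dots$ the convex functions $\pm1$, $\pm z$, $(z-t)_+$ for rational $t$, and $(|z|-t)_+^2$ for rational $t\ge0$. For a trial, put
$$g_j(v)=\int f\varphi_j(z)\,du-E[\varphi_j(\varepsilon)\mid V=v].$$
Apply the minimax theorem with multipliers $\kappa,\lambda\in[0,N]$ and $0\le c_j(V)\le N$ for $j\le N$, using the weak-star topology for the $c_j$. Since $\sum_jc_j\varphi_j\in\Phi$, there is a trial, depending on $N$, with
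$$\mathbb E[az]-N\Big\{(\mathbb E[fz^2]-A)_++(\mathbb E[a^2/f]-\nu^2-B)_++\sum_{j\le N}E[(g_j)_+]\Big\}\ge\mathcal D-\frac1N.$$
Because $az\le(fz^2+a^2/f)/2$, the expression in braces tends to zero. Also $\liminf\mathbb E[az]\ge\mathcal D$. Pass to a subsequence along which every $(g_j)_+$ tends to zero almost surely. In particular, $\bar f=\int f\,du$ tends to one almost surely and in $L^1$.

*Step 2: restoring the distribution of $V$.* Fix $\gamma\in(0,1)$, and set
$$f_1=\frac{(1-\gamma)f}{\max(1,\bar f)},\qquad e=1-\int f_1\,dP_w,\qquad k=1-\int f_1\,du.$$
Let $\bar e(w)=\int e\,du=\int k\,dP_w$, and define
$$\hat f=f_1+ek/\bar e,\qquad \hat z=f_1z/\hat f.$$
Then $\hat f$ integrates to one in each of $m$ and $u$, and $\hat f\ge\gamma^2$.

As $N\to\infty$, we have $f_1-(1-\gamma)f\to0$ in $L^1$, and $e,k,\bar e\to\gamma$ in measure. Thus $\hat f-\{(1-\gamma)f+\gamma\}\to0$ in measure. Dominated convergence and convexity of $1/x$ give the first of the bounds
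$$\limsup\mathbb E[a^2/\hat f]\le\nu^2+(1-\gamma)B,\qquad\limsup\mathbb E[\hat f\hat z^2]\le(1-\gamma)A. \tag{8}$$
The second follows from $\hat f\hat z^2\le f_1z^2$.

Write $z-\hat z=\theta z$, where $\theta=1-f_1/\hat f\in[0,1]$. Since $f\theta\le(\hat f-f_1)+(f-f_1)$, we have $\limsup\mathbb E[f\theta]\le2\gamma$. Now use $z^2\le4t^2+4(|z|-t)_+^2$ and the Cauchy–Schwarz inequality. For every rational $t\ge0$,
$$\limsup|\mathbb E[a(z-\hat z)]|\le\sqrt{\nu^2+B}\,\sqrt{8t^2\gamma+4E[(|\varepsilon|-t)_+^2]}. \tag{9}$$

*Step 3: restoring the distribution of $Y$.* Convexity gives $\hat f\varphi_j(\hat z)\le f_1\varphi_j(z)+(\hat f-f_1)\varphi_j(0)$. Hence, almost surely,
$$\limsup\int\hat f\varphi_j(\hat z)\,du\le E[\varphi_j(\varepsilon)\mid V]\qquad\text{for every }j.$$
For almost every $v$, the quantile functions of $\hat z$ under $\hat f(v,\cdot)$ are therefore relatively compact. All their limit points lie in
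$$\mathcal C_v=\{\text{quantile functions of variables that are}\preceq\varepsilon\text{ given }V=v\}.$$
This is a closed convex subset of $L^2(0,1)$ containing zero. It is defined by countably many linear inequalities that are measurable in $v$.

Project the quantile function of $\hat z$ onto $\mathcal C_v$. Let $z^*$ be the projection evaluated at the rank of $\hat z$, with ties broken by an additional uniform variable included in $U$. The squared projection distance tends to zero almost surely. It is at most $\int fz^2\,du$, which is uniformly integrable over $V$ by Step 1. Thus $\mathbb E[\hat f(z^*-\hat z)^2]\to0$, and (8) gives $\mathbb E[a(z^*-\hat z)]\to0$.

The trial $(\hat f,z^*)$ comes from an admissible confounder, and by (8) it satisfies (2) for large $N$. So $\mathcal D-b^+$ is at most the right side of (9). Let $\gamma\to0$ and then $t\to\infty$. ∎

## Appendix B: The Explicit Formula

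Call square-integrable variables $(\Gamma,Z)$, jointly distributed with the data, a *pair* if
$$\Gamma\ge0,\qquad E[\Gamma\mid V]=d,\qquad E[\varepsilon\mid V,\Gamma,Z]=Z.$$
A pair is *feasible* if $E[Z^2]\le A$ and $E[(\Gamma-d)^2]\le B$.

**Lemma 1.** *$T^+$ is the supremum of $E[\Gamma Z]$ over feasible pairs.*

**Proof.** *Upper bound.* For a feasible pair and any $s,t,\rho$,
$$E[\Gamma Z]=E[dt]+E[\Gamma(Z-t)]\le E[dt]+\sqrt{E[d^2]+B}\,\sqrt{E[(Z-t)_+^2]}.$$
Let $\varphi(z)=\{(z-t)_+^2-\rho^2(z-s)^2\}_+$. This function vanishes for $z\le t$, and on $[t,\infty)$ it is the positive part of a convex function. It is therefore convex. By Jensen's inequality,
$$E[(Z-t)_+^2]\le E[\varphi(Z)]+\rho^2E[(Z-s)^2]\le E[\varphi(\varepsilon)]+\rho^2\{E[(\varepsilon-s)^2]-\sigma^2+A\}.$$
The right side is the second radicand in (5).

*An extremal pair.* Fix $c>0$ and $\rho\in(0,1)$. Write $\varepsilon=Q_V(J)$, with $J$ uniform and independent of $V$. Where $d>0$, define for $x\in(0,1)$
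$$s(x)=\frac{S_V(x)}x,\qquad t(x)=-\frac{S_V(x)+d/c}{1-x},\qquad \xi(x)=\frac{t(x)-\rho s(x)}{1-\rho}.$$
The function $\xi$ is continuous and tends to $-\infty$ as $x\to1$. Let $x_*=\inf\{x:\xi(x)<Q_V(x)\}<1$. The infimum can be taken over rationals, so $x_*$ is measurable. There are three cases.

- If $x_*>0$, then $Q_V(x_*-)\le\xi(x_*)\le Q_V(x_*+)$. Evaluate $s,t,\xi$ at $x_*$. They satisfy $s\le t\le\xi$.
- If $x_*=0$, then $t(x)<Q_V(x)$ along a sequence $x\downarrow0$, so $\varepsilon\ge-d/c$. Set $s=t=-d/c$.
- Where $d=0$, set $x_*=1$, $s=0$, $t=\infty$ and $dt=0$.

Define $Z=s$ on $\{J\le x_*\}$ and $Z=\varepsilon$ otherwise. Put $\Gamma=c(Z-t)_+$. The definitions give $E[\Gamma\mid V]=d$ and $E[\varepsilon\mid V,\Gamma,Z]=Z$. Also $\operatorname{Var}(\Gamma\mid V)\le c^2E[Z^2\mid V]$, so $(\Gamma,Z)$ is a pair.

We next check integrability. Since $d=cE[(Z-t)_+\mid V]$, we have $t\ge-d/c$. If $x_*>1/2$, then $s^2\le2E[Z^2\mid V]$. If $0<x_*\le1/2$, then
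$$d/c\ge(1-x_*)(\xi-t)=(1-x_*)\rho(\xi-s)\ge\rho(t-s)/2,$$
so $-3d/(c\rho)\le s\le0$. Thus $s$ and $\min(t,n)$ are square-integrable. By using $\min(t,n)$ and letting $n\to\infty$, we may substitute $(s,t,\rho)$ in (5).

On $\{J>x_*\}$ we have $\varepsilon-t\ge\rho(\varepsilon-s)\ge0$. On the complement, $(\varepsilon-t)_+\le\rho|\varepsilon-s|$. Also $\Gamma(Z-t)=\Gamma^2/c$. Consequently,
$$E[\max\{(\varepsilon-t)_+^2,\rho^2(\varepsilon-s)^2\}]=E[\Gamma^2]/c^2+\rho^2(\sigma^2-E[Z^2]),$$
$$E[dt]=E[\Gamma Z]-E[\Gamma^2]/c.$$
Apply $\sqrt{xy}\le x/(2c)+cy/2$ in (5), and put $\lambda=1/(2c)$ and $\kappa=c\rho^2/2$. This gives
$$T^+\le E[\Gamma Z]+\kappa(A-E[Z^2])+\lambda(B-E[(\Gamma-d)^2]). \tag{10}$$
As $(c,\rho)$ varies, we obtain all $\kappa,\lambda>0$ with $4\kappa\lambda<1$.

*Duality.* Pairs can be mixed, and the pair $(d,0)$ satisfies both constraints strictly. By Lagrange duality, the supremum in the lemma is the infimum, over $\kappa,\lambda>0$, of the supremum over all pairs of the right side of (10). Restricting to positive multipliers is harmless because the penalties are nonnegative.

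When $4\kappa\lambda<1$, the inner supremum is at least $T^+$ by (10). Otherwise the pair $(d,0)$ gives $\kappa A+\lambda B\ge\sqrt{AB}\ge T^+$. ∎

**Proof of Corollary 1.** Take $c=c_2$ and $\rho=c_1/c_2$. The derivation of (10) uses only the conditions listed in the three cases above. They hold with the following choices.

- If $c_2q\le d$, take $x_*=0$.
- If $c_1q\le d<c_2q$, take $x_*=1-q$. Then $s=-q$, $t=1-q-d/(c_2q)$, and $\xi\in[-q,1-q]$.
- If $d<c_1q$, take $x_*=(1-q)/(1-q+d/c_1)$. Then $s=-d/c_1$ and $\xi=1-q$.

In each case $E[Z^2\mid V]=\alpha$ and $E[\Gamma Z\mid V]=\beta$. Given $V$, the variable $Z$ takes two values, so $\Gamma-d$ is proportional to $Z$ and has variance $\beta^2/\alpha$. Both constraints hold with equality. Lemma 1 and (10) give $T^+=E[\beta]$. ∎

## Appendix C: Constructing a Single Confounder

**Lemma 2.** *Let $(\Gamma,Z)$ be a pair with $E[(\Gamma-d)^2]\le B$, and let $\gamma\in(0,1)$. There are admissible confounders, indexed by $n$, under which $(V,Z,\varepsilon)$ has the given distribution, $b\to(1-\gamma)E[\Gamma Z]$, and*
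$$\limsup E[(\omega-a)^2]\le(1-\gamma)^2B+\frac{1-\gamma}\gamma\Delta(\nu^2+B),$$
$$\limsup E[(E[\omega\mid V,Z]-a)^2]\le(1-\gamma)^2B.$$

**Proof.** Put $L=(1-\gamma)\Gamma/d+\gamma$, with $L=1$ where $d=0$. Then $L\ge\gamma$ and $E[L\mid V]=1$. Reweight the conditional distribution of $(L,Z)$ given $V=v$ by $L$. Choose measurable functions $(\ell_v(u),z_v(u))$ that have this reweighted distribution when $u$ is uniform.

For each $w$, partition the mediator space into cells. Each atom of $P_w$ is one cell, and the nonatomic part is cut into $n$ cells of equal mass. Let $q_j$ be the mass of cell $j$, and let $j_0$ index the cell containing $M$.

Take $U=(U_1,U_2,\dots)$. Given $V$, the coordinates are independent. The coordinate $U_{j_0}$ has density $1/\ell_V$, and all others are uniform. Then $(\ell_V(U_{j_0}),z_V(U_{j_0}))$ has the original conditional distribution of $(L,Z)$, and we identify the two. Generate $\varepsilon$ from its conditional distribution given $(V,L,Z)$. This reproduces the observed distribution and gives $E[\varepsilon\mid V,U]=Z$.

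Bayes' rule gives
$$f=\frac1{L\sum_jI_j},\qquad \omega=aL\sum_jI_j,\qquad I_j=\int_{\text{cell }j}\frac{P_W(dm)}{\ell_{W,m}(U_j)}.$$
We have $0<I_j\le q_j/\gamma$ on every cell of positive mass. Given $V$, each $I_j$ with $j\ne j_0$ has mean $q_j$, and hence variance at most $q_j^2(1-\gamma)/\gamma$. Let
$$\tilde\omega=E[\omega\mid V,U_{j_0}]=aL(I_{j_0}+1-q_{j_0}),\qquad \omega^*=a+(1-\gamma)(\Gamma-d).$$
At an atom, $LI_{j_0}=p$, so $\tilde\omega=ap+dL=\omega^*$. Elsewhere, $\omega^*=aL$ and $|\tilde\omega-\omega^*|\le\omega^*/(n\gamma)$. Hence $\tilde\omega\to\omega^*$ in mean square.

Since $Z$ is a function of $(V,U_{j_0})$, this proves the claim about $b$ and the last inequality of the lemma. Finally, $\sum_{j\ne j_0}q_j^2\le(1-p)^2(\Delta+1/n)$, so
$$E[(\omega-\tilde\omega)^2]\le\frac{1-\gamma}\gamma\Big(\Delta+\frac1n\Big)E[(dL)^2]\le\frac{1-\gamma}\gamma\Big(\Delta+\frac1n\Big)(\nu^2+B).$$
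Adding $E[(\tilde\omega-a)^2]$ proves the remaining inequality and shows that $E[\omega^2]<\infty$. ∎

**Proof of Theorem 2.** For an admissible confounder, both $(\omega-ap,Z)$ and $(E[\omega\mid V,Z]-ap,Z)$ are pairs with $E[\Gamma Z]=b$. Lemma 1 gives the upper bounds.

For the lower bound in (a), take any $\gamma\in(0,1)$ with $2\gamma^2\ge\Delta/\eta_M$. If none exists, the bound is trivial. Since $\nu^2+B=B/\eta_M$, the first limit in Lemma 2 is at most
$$\{(1-\gamma)^2+2\gamma(1-\gamma)\}B=(1-\gamma^2)B<B.$$
Thus $b^+\ge(1-\gamma)T^+$, and we take the infimum over such $\gamma$. For (b), use the second limit and let $\gamma\to0$. ∎

**Proof of Proposition 1.** Take $Z=\varepsilon$ and $\Gamma=d\,1\{J>1-x\}/x$. By monotone convergence, $E[\Gamma Z]\to\infty$ as $x\to0$. Lemma 2 with $\gamma=1/2$ gives admissible confounders with arbitrarily large bias. Use such a confounder with probability $\min(\eta,1)$ and a constant otherwise. Both explained shares are then at most $\eta$, and the bias is still arbitrarily large. ∎

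## Appendix D: Hardness for Discrete Mediators

The Partition problem asks whether positive integers $n_1,\dots,n_K$, with $K\ge2$, admit signs such that $\sum_m\pm n_m=0$. It is NP-complete (Karp, 1972). Given an instance, set
$$P(M=m)=p=\frac1K,\qquad h_m=\frac{pn_m}{2\sum_kn_k},\qquad P(Y=1\mid M=m)=\frac{p-h_m}{2p}.$$
Let the intervention assign probability $g_m=c(p^2-h_m^2)/(2h_m)$ to level $m$, with $c$ chosen so that $\sum_mg_m=1$. Take $A=\sigma^2$ and $B=c^2\sigma^2$. All inputs are rational and have polynomial size.

On $\{M=m\}$, direct calculation gives
$$a+c\varepsilon=\begin{cases}g_m/(p-h_m),&Y=1,\\ g_m/(p+h_m),&Y=0.\end{cases}$$
Both values exceed $g_m=ap$. Hence $(d+c\varepsilon,\varepsilon)$ is a feasible pair, and $T^+=c\sigma^2=\sqrt{AB}$.

Suppose signs $e_m$ solve the instance. Let $U=\pm1$ with equal probabilities and $P(M=m\mid U)=p+Ue_mh_m$. Set $Y=1$ exactly when $Ue_M=-1$. This reproduces the data, with $Z=\varepsilon$ and $\omega-a=c\varepsilon$. Thus $b^+=\sqrt{AB}$.

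Conversely, suppose confounders satisfying (2) have $b\to c\sigma^2$. Then
$$E[(\omega-a-c\varepsilon)^2]\le B-2cb+c^2\sigma^2\to0.$$
Put $\pi_m=P(M=m\mid U)$, so that $\omega=g_m/\pi_m$ on $\{M=m\}$. Conditionally on $M=m$, the distance from $\pi_m$ to $\{p-h_m,p+h_m\}$ tends to zero in probability.

The marginal distribution of $U$ has density $p/\pi_m=\omega/a$ with respect to this conditional distribution, and these densities are bounded in $L^2$. The convergence therefore also holds marginally, for all $m$ at once. Since $\sum_m\pi_m=1$ and there are finitely many sign choices, some choice gives $\sum_m\pm h_m=0$.

So $b^+=\sqrt{AB}$ exactly when the instance has a solution. Every instance without one has $b^+<T^+$. ∎

## Appendix E: Sharpness of the Product Bound

In each part we construct a variable $Z^\circ$ for which $\Gamma-d=cZ^\circ$, in (a), or $\omega-a=cZ^\circ$, in (b), is realizable. The stated condition will be equivalent to $A\le E[(Z^\circ)^2]$. It is sufficient, because using the construction with probability $A/E[(Z^\circ)^2]$, and no confounding otherwise, gives bias $cA=\sqrt{AB}$.

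For necessity, take feasible pairs in (a), or confounders satisfying (2) in (b), whose bias tends to $\sqrt{AB}$. Write $D_n$ for $\Gamma_n-d$ or $\omega_n-a$. Then $E[Z_n^2]\to A$ and $E[(D_n-cZ_n)^2]\to0$. Along a subsequence,
$$E[(D_n-cZ_n)^2\mid V]\to0\quad\text{almost surely}. \tag{11}$$
Since $Z_n\preceq\varepsilon$ given $V$, the conditional quantile functions of $Z_n$ are relatively compact in $L^2(0,1)$.

We show below that all their limit points are $\preceq Z^\circ$. It follows that $\limsup E[Z_n^2\mid V]\le E[(Z^\circ)^2\mid V]$. The reverse Fatou lemma, with dominating function $E[\varepsilon^2\mid V]$, then gives $A\le E[(Z^\circ)^2]$.

**Part (a).** The function $\bar S_V$ is convex, vanishes at $0$ and $1$, lies above $S_V$, and has slope at least $-d/c$. Let $Z^\circ$ have conditional quantile function $\bar S_V'$. Then $Z^\circ\preceq\varepsilon$ and $d+cZ^\circ\ge0$, so $(d+cZ^\circ,Z^\circ)$ can be realized as a pair.

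Because $D_n\ge-d$, (11) shows that every limit point is at least $-d/c$. Its integrated quantile function thus lies above both $S_V(x)$ and $-xd/c$. Hence it is $\preceq Z^\circ$.

**Part (b).** Fix $w$. For an admissible confounder, let $\ell$ be the likelihood ratio of $U$ given $M=0$ to $U$ given $M=1$. Bayes' rule gives
$$\omega-a=d_1(\ell-1)\ \text{ on }\{M=1\},\qquad \omega-a=d_0(1/\ell-1)\ \text{ on }\{M=0\}.$$
Let $\Lambda$ be the integrated quantile function of $\ell$ given $M=1$. The integrated quantile function of $1/\ell$ given $M=0$ is its reflection, which sends $1-\Lambda(x)$ to $1-x$. Thus $(\omega-a)/c\preceq\varepsilon$ at both levels exactly when the graph of $\Lambda$ lies in $\mathcal K_w$.

The set $\mathcal K_w$ is compact and convex, and it contains the triangle $y\ge x$. It meets $y=0$ only at $(0,0)$, and $x=1$ only at $(1,1)$. So $\Lambda_w$ is a convex increasing bijection of $[0,1]$, and $\mathcal K_w$ is the region above it.

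Let $U$ be uniform given $M=1$, and let it have density $\Lambda_w'$ given $M=0$. Then $Z^\circ=(\omega-a)/c\preceq\varepsilon$ given $V$, so this defines an admissible confounder. The right side of (7) equals $E[(\omega-a)^2]=c^2E[(Z^\circ)^2]$.

Finally, (11) implies that the integrated quantile functions of $D_n$ and $cZ_n$ differ by $o(1)$ uniformly. The curves of the $n$th confounder therefore satisfy the two inequalities defining $\mathcal K_w$ up to $o(1)$. Their limits lie above $\Lambda_w$, and the limits of their reflections lie above the reflection of $\Lambda_w$. At both levels, every limit point is thus $\preceq Z^\circ$. ∎

## References

Blackwell, D. (1953). Equivalent comparisons of experiments. *Annals of Mathematical Statistics, 24*.

Chernozhukov, V., Cinelli, C., Newey, W. K., Sharma, A., & Syrgkanis, V. (2026). Long story short: Omitted variable bias in causal machine learning. *Review of Economics and Statistics*, forthcoming. arXiv:2112.13398.

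Cinelli, C., & Hazlett, C. (2020). Making sense of sensitivity: Extending omitted variable bias. *Journal of the Royal Statistical Society B, 82*.

Dorn, J., & Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. *Journal of the American Statistical Association, 118*.

Duchi, J. C., & Namkoong, H. (2021). Learning models with uniform performance via distributionally robust optimization. *Annals of Statistics, 49*.

Dworczak, P., & Martini, G. (2019). The simple economics of optimal persuasion. *Journal of Political Economy, 127*.

Fan, K. (1953). Minimax theorems. *Proceedings of the National Academy of Sciences, 39*.

Haus, U.-U. (2015). Bounding stochastic dependence, joint mixability of matrices, and multidimensional bottleneck assignment problems. *Operations Research Letters, 43*.

Huang, M., & Pimentel, S. D. (2025). Variance-based sensitivity analysis for weighting estimators results in more informative bounds. *Biometrika, 112*.

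Jackson, J. W., & VanderWeele, T. J. (2018). Decomposition analysis to identify intervention targets for reducing disparities. *Epidemiology, 29*.

Kamenica, E., & Gentzkow, M. (2011). Bayesian persuasion. *American Economic Review, 101*.

Karp, R. M. (1972). Reducibility among combinatorial problems. In *Complexity of Computer Computations*. Plenum.

Kolotilin, A., Mylovanov, T., & Zapechelnyuk, A. (2022). Censorship as optimal persuasion. *Theoretical Economics, 17*.

Leskelä, L., & Vihola, M. (2017). Conditional convex orders and measurable martingale couplings. *Bernoulli, 23*.

Park, S., Kang, S., Lee, C., & Ma, S. (2022). Sensitivity analysis for causal decomposition analysis: Assessing robustness toward omitted variable bias. arXiv:2205.13127. Published in *Journal of Causal Inference, 11* (2023).

Shen, A. A., Visoki, E., Barzilay, R., & Pimentel, S. D. (2025). A calibrated sensitivity analysis for weighted causal decompositions. *Statistics in Medicine*. arXiv:2407.00139.

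Strassen, V. (1965). The existence of probability measures with given marginals. *Annals of Mathematical Statistics, 36*.

Wang, B., & Wang, R. (2016). Joint mixability. *Mathematics of Operations Research, 41*.

Wang, J., Sant'Anna, P. H. C., Chernozhukov, V., & Cinelli, C. (2026). Omitted variable bias in difference-in-differences designs. arXiv:2609.19386.

Zhang, Y., Xu, W., & Tan, Z. (2025). Enhanced marginal sensitivity model and bounds. Preprint.

Zhang, Y., & Zhao, Q. (2022). An average-case sensitivity analysis for unmeasured confounding. arXiv:2211.04697, revised version.
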